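\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Optimal measure estimates]{Optimal measure estimates and completeness of the integral identity for stationary Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q84, 60J60; secondary 37B25}
\keywords{Fokker--Planck equation, stationary measures, Lyapunov function, level set method, optimal constants, Reeb graph}

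\begin{abstract}
We prove upper and lower estimates, in terms of a Lyapunov-like or anti-Lyapunov-like function $U$, for all stationary measures of a Fokker--Planck equation with Borel, possibly degenerate coefficients. They contain the five estimates of Huang, Ji, Liu and Yi and need no regularity of the measure. The constants are optimal for each fixed smooth nondegenerate diffusion matrix and each smooth $U$ with connected regular level sets. When $U$ is a Morse function with distinct critical values and the dimension is at least two, we determine the closure of the set of all stationary measures compatible with the diffusion matrix and with $\cL U$. The integral identity, localized to components of level sets, turns out to be the only constraint.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\cU$ be a connected open subset of $\R^n$. We study the stationary Fokker--Planck equation
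\begin{equation}\label{fp}
L\mu:=\partial^2_{ij}(a^{ij}\mu)-\partial_i(V^i\mu)=0\qquad\text{in }\cU .
\end{equation}
Repeated indices are summed. The diffusion matrix $A=(a^{ij})$ is symmetric and positive semidefinite. Unless more is said, $A$ and the drift $V=(V^i)$ are only Borel measurable. We write $\cL=a^{ij}\partial^2_{ij}+V^i\partial_i$.

\begin{Definition}
A \emph{stationary measure} of $\cL$ is a nonzero, nonnegative Radon measure $\mu$ on $\cU$ such that $a^{ij},V^i\in L^1_{\rm loc}(\mu)$ and $\int\cL f\dd\mu=0$ for all $f\in C_0^\infty(\cU)$. It may be singular, and it may have infinite mass.
\end{Definition}

\begin{Definition}[\cite{HJLY}]
A continuous function $U\ge0$ on $\cU$ is a \emph{compact function} if $U<\rho_M:=\sup U$ and $\{U\le t\}$ is compact for every $t<\rho_M$. If $U\in C^2(\cU)$ and, outside a compact set, $\cL U\le-\gamma$ (resp.\ $\cL U\ge\gamma$) with $\gamma>0$, then $U$ is a \emph{Lyapunov} (resp.\ \emph{anti-Lyapunov}) function. It is called a \emph{weak} one if $\gamma=0$.
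\end{Definition}

Huang, Ji, Liu and Yi \cite{HJLY} derived an integral identity for \eqref{fp} and used it to prove three upper and two lower estimates in terms of such functions. They assume that $V^i\in L^p_{\rm loc}$, that $a^{ij}\in W^{1,p}_{\rm loc}$, and that $\mu$ has a density in $W^{1,p}_{\rm loc}$, with $p>n$. Our aim is to find the optimal form of these estimates for all stationary measures, and then to determine everything that $A$, $U$ and $\cL U$ can tell about a stationary measure.

Throughout, $U$ is a $C^2$ compact function, and
\[
\Gamma=a^{ij}\partial_iU\partial_jU,\qquad \Lambda=\cL U,\qquad \mu[K]=\mu(U^{-1}(K))\quad(K\subset\R).
\]
Thus $\cL\phi(U)=\phi''(U)\Gamma+\phi'(U)\Lambda$. Given levels $0\le\rho_m<\rho_0<\rho\le\rho_M$, we put
\[
I=(\rho_m,\rho_0),\qquad J=[\rho_0,\rho),\qquad \mathcal S=\{\rho_m<U<\rho\}.
\]
Let $0\le h\le H\le\infty$ be Borel functions, with $h$ finite, such that
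\begin{equation}\label{hH}
h(U)\le\Gamma\le H(U)\qquad\text{in }\mathcal S.
\end{equation}
For an interval $K$, set $\tau_H(K)=\int_K\mathrm dt/H$. Set $\tau_h(K)=\int_K\mathrm dt/h$ if $h>0$ everywhere on $K$, and $\tau_h(K)=\infty$ otherwise. Finally, let
\[
E_\gamma(\tau)=\int_0^\tau\e^{\gamma s}\dd s,\qquad \gamma\in\R,\ \tau\in[0,\infty].
\]
We use the conventions $1/\infty=0$ and $\infty\cdot0=0$.

\begin{theoremA}\label{A}
Assume \eqref{hH} and that $\cL U\le-\gamma$ in $\mathcal S$ for some $\gamma\in\R$. Then every stationary measure satisfies
\begin{equation}\label{upper}
\mu[J]\le\frac{E_{-\gamma}(\tau_h(J))}{E_\gamma(\tau_H(I))}\,\mu[I],
\end{equation}
provided that the numerator is finite and the denominator is positive.
\end{theoremA}

For $\gamma>0$ the constant is $(1-\e^{-\gamma\tau_h(J)})/(\e^{\gamma\tau_H(I)}-1)$. The crudest choice $h=0$, with $\rho=\rho_M$, gives
\[
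\mu(U\ge\rho_0)\le\e^{-\gamma\tau_H(I)}\mu(U>\rho_m).
\]
This is \cite[Theorem A(b)]{HJLY}, without the hypothesis made there that almost every value of $U$ is regular. The same choice gives \cite[Theorem A(a)]{HJLY} with the explicit constant $1/(\rho_0-\rho_m)$.

For $\gamma=0$ we obtain $\mu[I\cup J]\le(1+\tau_h(J)/\tau_H(I))\mu[I]$. The corresponding factor in \cite[Theorem A(c)]{HJLY} is $\exp\int_J[h(t)\tau_H((\rho_m,t))]^{-1}\dd t$. It is never smaller, because $\tau_H((\rho_m,t))\le\tau_H(I)+\tau_h([\rho_0,t))$. If $h=\lambda H$ are constants and $\ell=|J|/|I|$, the earlier factor is $(1+\ell)^{1/\lambda}$ and the new one is $1+\ell/\lambda$. So the dependence on the ratio $H/h$ drops from exponential to linear.

\begin{theoremA}\label{B}
Assume \eqref{hH}, that $\rho<\rho_M$, and that $\cL U\ge\gamma$ in $\mathcal S$ for some $\gamma\in\R$. Then every stationary measure satisfies
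\begin{equation}\label{lower}
\mu[J]\ge\frac{E_\gamma(\tau_H(J))}{E_{-\gamma}(\tau_h(I))}\,\mu[I],
\end{equation}
provided that the denominator is finite.
\end{theoremA}

The case $\gamma>0$, $h=0$ is \cite[Theorem B(a)]{HJLY}, again with no hypothesis on critical values. For $\gamma=0$, the factor $\exp\int_J[H(t)\tau_h((\rho_m,t))]^{-1}\dd t$ of \cite[Theorem B(b)]{HJLY} is replaced by $1+\tau_H(J)/\tau_h(I)$, which is at least as large. For instance, if $H=1$, $h=t^{-2}$ and $\rho_m=1$, the earlier factor stays bounded as $\rho\to\infty$, while the new one grows linearly.

We turn to optimality, which we prove among smooth nondegenerate equations. Our hypothesis is:
\begin{itemize}
\item[(N)] $n\ge2$, the functions $A,V,U$ are $C^\infty$, and $A$ is everywhere positive definite.
\end{itemize}
Call a smooth vector field $B$ \emph{tangential} if $B\cdot\nabla U=0$, and put $\cL_B=\cL+B\cdot\nabla$. These are exactly the smooth operators that share $A$ and $\cL U$ with $\cL$. Hence an estimate that uses only $A$, $U$ and $\cL U$ must hold for all $\cL_B$.

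\begin{theoremA}\label{C}
Assume {\rm(N)}, and that $U^{-1}(t)$ is nonempty, connected and free of critical points for all $t\in[\rho_m,\rho_M)$. For $\rho<\rho_M$, let $S_+$ on $\bar I$ and $T_+$ on $\bar J$ solve
\begin{equation}\label{ric}
S'(t)=\max_{U=t}\frac{1-S(t)\Lambda}{\Gamma},\quad S(\rho_m)=0;\qquad
-T'(t)=\max_{U=t}\frac{1+T(t)\Lambda}{\Gamma},\quad T(\rho)=0.
\end{equation}
Let $S_-$ and $T_-$ solve the same problems with $\min$ in place of $\max$.
\begin{itemize}
\item[(a)] For every tangential $B$, every stationary measure of $\cL_B$ satisfies
\[
\frac{T_-(\rho_0)}{S_+(\rho_0)}\,\mu[I]\le\mu[J]\le\frac{T_+(\rho_0)}{S_-(\rho_0)}\,\mu[I].
\]
\item[(b)] These two constants are the infimum and the supremum of $\mu[J]/\mu[I]$ over all such $B$ and $\mu$. It suffices to use fields $B$ with compact support in $\mathcal S$. If $\cL$ has a finite stationary measure, it also suffices to use probability measures.
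\item[(c)] Let $h(t)$ and $H(t)$ be the minimum and maximum of $\Gamma$ on $U^{-1}(t)$. For every $\gamma\in\R$, the constants in Theorem~\ref{A} (including $\rho=\rho_M$) and in Theorem~\ref{B} are the best possible, even when $A$ and $U$ are kept fixed and only smooth drifts and probability measures are allowed.
\end{itemize}
\end{theoremA}

The last theorem allows critical points and disconnected level sets. It describes the whole measure rather than the mass of a shell.

\begin{Definition}
A \emph{slab} over $(a,b)$, where $-\infty<a<b\le\rho_M$, is a connected component $W$ of $U^{-1}((a,b))$. A nonnegative Radon measure $\mu$ is \emph{balanced} if, for every slab $W$ over any interval $(a,b)$,
\begin{equation}\label{bal}
\int_W\bigl(\phi''(U)\Gamma+\phi'(U)\Lambda\bigr)\dd\mu=0\qquad\text{for all }\phi\in C_0^\infty((a,b)).
\end{equation}
\end{Definition}

Condition \eqref{bal} is the weak form of the integral identity, localized to slabs. It amounts to a scalar linear differential equation on each edge of the Reeb graph of $U$ and two conservation laws at each vertex; see \eqref{ode} and \eqref{vertex}.

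\begin{theoremA}\label{D}
Assume {\rm(N)} and that $U$ is a Morse function whose critical points lie on distinct levels. A nonnegative Radon measure $\mu$ is balanced if and only if it is the vague limit of stationary measures $\mu_k$ of operators $\cL_{B_k}$ with $B_k$ tangential. If $\mu$ is a balanced probability measure and $\cL$ has a finite stationary measure, then the $\mu_k$ can be taken to be probability measures converging weakly to $\mu$.
\end{theoremA}

Thus, for a generic $U$, an inequality $\int g\dd\mu\le0$ with $g$ continuous and compactly supported holds for the stationary measures of all $\cL_B$ exactly when it follows from \eqref{bal}. Remark~\ref{rem} shows that Theorem~\ref{D} fails if $n=1$, if degenerate critical points are allowed, or if two critical points may share a level. We do not describe the closure in those cases. Theorems~\ref{A} and~\ref{B} still apply to them.

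Comparison with one-dimensional diffusions goes back to Has'minski\u\i\ \cite{Ha} and Bhattacharya \cite{Bh}, who obtained criteria for recurrence and for the existence of invariant measures from radial bounds on the coefficients. Test functions of the form $\phi(U)$ are standard in the theory of \eqref{fp}; see \cite{BKS,BKRS,HJLY}. For the invariant measure of a diffusion, the identity in Section~\ref{s2} is a stationary version of the Tanaka and occupation time formulas \cite[Chapter VI]{RY}. The estimates of \cite{HJLY} were applied to existence and nonexistence in \cite{HJLY2}, and to concentration and tail bounds in \cite{HJLY3,JSY,LY}. Bre\v sar and Mijatovi\'c \cite{BM} give lower tail bounds, up to constants and a logarithmic correction, for general ergodic Markov processes.

The reduction to a graph with conditions at its vertices is modelled on the averaging theory of Freidlin and Wentzell \cite{FW}; see also \cite{Fr}. In that theory a given fast tangential field determines the distribution on each level set. Here this distribution is a control, and we borrow the idea of relaxed controls \cite{ABG}. To our knowledge, the optimality statements in Theorem~\ref{C} and the characterization in Theorem~\ref{D} are new.

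Section~\ref{s2} contains the integral identity for arbitrary stationary measures and a comparison lemma. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{s3}, Theorem~\ref{C} in Section~\ref{s4}, and Theorem~\ref{D} in Section~\ref{s5}.

\section{Tools for the level set method}\label{s2}

Let $\mu$ be a stationary measure, and define
\[
w(t)=\int_{\{U<t\}}\Lambda\dd\mu,\qquad t<\rho_M.
\]
This function is left continuous and locally of bounded variation. Its derivative is the image measure $U_*(\Lambda\mu)$. For a smooth density and a regular value $t$, the identity of \cite[Theorem 2.1]{HJLY} expresses $w(t)$ as a surface integral. The following version needs no surfaces.

\begin{Theorem}[Integral identity]\label{id}
We have $U_*(\Gamma\mu)=w(t)\dd t$ on $(-\infty,\rho_M)$, and $w\ge0$ everywhere.
\end{Theorem}

\begin{proof}
By mollification, $\int\cL f\dd\mu=0$ for all $f\in C^2_0(\cU)$. Let $g$ be continuous with compact support in $(-\infty,\rho_M)$, and put $\phi(s)=\int_s^{\rho_M}(t-s)g(t)\dd t$. Then $\phi(U)\in C_0^2(\cU)$, $\phi''=g$ and $\phi'(s)=-\int_s^{\rho_M}g$. By Fubini's theorem,
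\[
\int g(U)\Gamma\dd\mu=\int\Lambda(x)\int_{U(x)}^{\rho_M}g(t)\dd t\dd\mu(x)=\int g(t)w(t)\dd t.
\]
This proves the identity. It follows that $w\ge0$ almost everywhere, and so everywhere by left continuity.
\end{proof}

For an absolutely continuous function $\phi$, we fix a Borel version of $\phi'$ and write
\[
\cD\phi=\phi'(U)\Gamma+\phi(U)\Lambda.
\]

\begin{Theorem}[Product formula]\label{prod}
If $\rho<\rho_M$, and $S$ and $T$ are absolutely continuous on $\bar I$ and $\bar J$, respectively, then
\begin{equation}\label{product}
\begin{aligned}
\int_{U^{-1}(I)}\cD S\dd\mu&=S(\rho_0)w(\rho_0)-S(\rho_m)w(\rho_m+),\\
\int_{U^{-1}(J)}\cD T\dd\mu&=T(\rho)w(\rho)-T(\rho_0)w(\rho_0).
\end{aligned}
\end{equation}
\end{Theorem}

\begin{proof}
By Theorem~\ref{id}, the first integral equals $\int_IS'w\dd t+\int_IS\dd w$, whichever version of $S'$ is used. Integrate by parts. The second formula is obtained in the same way.
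\end{proof}

Since $w\ge0$, we get the following comparison lemma at once. In it, the inequalities for $\cD S$ and $\cD T$ are required on $U^{-1}(I)$ and $U^{-1}(J)$, respectively.

\begin{Lemma}\label{cmp}
In the setting of Theorem~\ref{prod}:
\begin{itemize}
\item[(i)] if $S(\rho_m)=0$ and $\cD S\le1$, then $S(\rho_0)w(\rho_0)\le\mu[I]$;
\item[(ii)] if $S(\rho_m)\ge0$ and $\cD S\ge1$, then $\mu[I]\le S(\rho_0)w(\rho_0)$;
\item[(iii)] if $T(\rho)\ge0$ and $\cD T\le-1$, then $\mu[J]\le T(\rho_0)w(\rho_0)$;
\item[(iv)] if $T(\rho)=0$ and $\cD T\ge-1$, then $T(\rho_0)w(\rho_0)\le\mu[J]$.
\end{itemize}
\end{Lemma}

\section{Proof of Theorem A and Theorem B}\label{s3}

We use repeatedly that $E_\gamma'=1+\gamma E_\gamma>0$.

\begin{proof}[Proof of Theorem~\ref{A}]
By monotone convergence we may assume that $\rho<\rho_M$. For $\varepsilon>0$, let $S(t)=E_\gamma(\tau_{H+\varepsilon}((\rho_m,t)))$. Then $S\ge0$, and we may take $S'=(1+\gamma S)/(H+\varepsilon)$. Hence $\cD S\le(1+\gamma S(U))-\gamma S(U)=1$. Applying Lemma~\ref{cmp}(i) and letting $\varepsilon\to0$ gives
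\begin{equation}\label{a1}
E_\gamma(\tau_H(I))\,w(\rho_0)\le\mu[I].
\end{equation}

If $\tau_h(J)<\infty$, let $T(t)=E_{-\gamma}(\tau_h([t,\rho)))$, with $T'=-(1-\gamma T)/h$. Since $\Gamma\ge h(U)>0$, we have $\cD T\le-(1-\gamma T(U))-\gamma T(U)=-1$. If $\tau_h(J)=\infty$, then $\gamma>0$ because the numerator in \eqref{upper} is finite. In that case the constant $T=1/\gamma=E_{-\gamma}(\infty)$ satisfies $\cD T\le-1$. In both cases Lemma~\ref{cmp}(iii) gives
\[
\mu[J]\le E_{-\gamma}(\tau_h(J))\,w(\rho_0).
\]
Together with \eqref{a1}, this proves \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $\tau_h(I)<\infty$, let $S(t)=E_{-\gamma}(\tau_h((\rho_m,t)))$, with $S'=(1-\gamma S)/h$. Otherwise $\gamma>0$, and we let $S=1/\gamma$. In both cases $\cD S\ge1$, so Lemma~\ref{cmp}(ii) gives
\[
\mu[I]\le E_{-\gamma}(\tau_h(I))\,w(\rho_0).
\]
Next let $T(t)=E_\gamma(\tau_{H+\varepsilon}([t,\rho)))$, with $T'=-(1+\gamma T)/(H+\varepsilon)$. Then $\cD T\ge-(1+\gamma T(U))+\gamma T(U)=-1$. Lemma~\ref{cmp}(iv) and the limit $\varepsilon\to0$ give $E_\gamma(\tau_H(J))w(\rho_0)\le\mu[J]$. The two inequalities imply \eqref{lower}.
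\end{proof}

\section{Proof of Theorem C}\label{s4}

From now on we assume (N). We first explain how to construct stationary measures of the operators $\cL_B$.

Fix a smooth solution $u_0>0$ of $Lu_0=0$ in $\cU$, and put $\mu_0=u_0\dd x$. If $\cL$ has a finite stationary measure, we take $u_0$ to be its density, which is smooth and positive by ellipticity. In general the existence of $u_0$ is classical \cite[Chapters 3 and 4]{Pi}. Indeed, on a smooth domain $G\Subset\cU$ the operators $\cL$ and $L$ have the same positive principal Dirichlet eigenvalue. So $Lu=0$ has a positive solution with boundary value $1$. Normalize it at a fixed point, let $G\uparrow\cU$, and use Harnack's inequality and interior estimates.

Call a smooth function $u$ on an open set \emph{admissible} if $Lu=\dv m$ there for some smooth tangential field $m$. Admissible functions form a linear space. If $u>0$ is admissible in $\cU$, then $u\dd x$ is a stationary measure of $\cL_B$ with $B=m/u$.

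Admissibility can be patched with cutoffs $\chi$ that are locally functions of $U$. Indeed, if $m_1$ and $m_2$ are tangential and have divergence $Lu$, the same is true of $\chi m_1+(1-\chi)m_2$.

A slab $W$ over $(a,b)$ without critical points will be called a \emph{cylinder}. The map $U\colon W\to(a,b)$ is then a proper submersion. So $W\cong\Sigma\times(a,b)$, where $\Sigma$ is a compact connected manifold and $U$ is the second coordinate. We write $\Sigma_t=W\cap U^{-1}(t)$ and
\[
\langle q\rangle(t)=\int_{\Sigma_t}\frac{q}{|\nabla U|}\dd s .
\]
A \emph{box} is a coordinate neighborhood $Q\times(a,b)$, where $Q\subset\R^{n-1}$ is an open cube and $U$ is the last coordinate. We use the same notation in a box.

\begin{Lemma}\label{adm}
Let $u$ be smooth in a cylinder, with $\langle\Gamma u\rangle'-\langle\Lambda u\rangle$ constant. Then $u$ is admissible, and $m$ can be chosen to vanish on every $\Sigma_t$ on which $Lu$ vanishes.

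The same condition implies admissibility in a box, if $u$ is supported in $K\times(a,b)$ with $K\subset Q$ compact. In that case $m$ can be taken with support in $K'\times(a,b)$, with $K'\subset Q$ compact.
\end{Lemma}

\begin{proof}
Testing $Lu$ against $\phi(U)$ and using the coarea formula gives
\[
\langle Lu\rangle=\langle\Gamma u\rangle''-\langle\Lambda u\rangle'=0.
\]
Fix a Riemannian metric on $\Sigma$ with volume $\sigma$, and write $\mathrm dx=j(y,t)\dd\sigma(y)\dd t$. Then $jLu(\cdot,t)$ has mean zero on $\Sigma$ for each $t$. Tangential fields satisfy $\dv m=j^{-1}\dv_\Sigma(jm)$. So $m=j^{-1}\nabla_\Sigma\Delta_\Sigma^{-1}(jLu)$ has the required properties.

In a box, use instead that a compactly supported function on $Q$ with zero integral is the divergence of a compactly supported field. This field is obtained by successive integration in the coordinates, so it depends smoothly on $t$.
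\end{proof}

A \emph{profile} on a cylinder is a Borel family $p=(p_t)$ of probability measures on the sets $\Sigma_t$. Given a profile and a constant $c$, consider
\begin{equation}\label{ode}
w'=\beta_pw+c,\qquad\text{where}\quad\beta_p(t)=\int\frac\Lambda\Gamma\dd p_t .
\end{equation}
To a solution $w$ we associate the measure
\[
\mu_{p,w}=\int \Gamma^{-1}p_t\;w(t)\dd t .
\]
The profile is \emph{smooth} if $p_t=v\dd s/|\nabla U|$ with $v\ge0$ smooth. Then $\mu_{p,w}$ has density $u=w(U)v/\Gamma$. Since $\langle\Gamma u\rangle=w$ and $\langle\Lambda u\rangle=\beta_pw$, this density is admissible by Lemma~\ref{adm}. The measure $\mu_0$ has this form, with $w^0=\langle\Gamma u_0\rangle$ and the positive smooth profile $p^0$ given by $v^0=\Gamma u_0/w^0(U)$.

\begin{Lemma}\label{smooth}
Let $p$ be a profile over a compact subinterval $[a',b']$ of $(a,b)$, and let $w$ solve \eqref{ode}. Prescribe smooth profiles near $a'$ and near $b'$. Then there are smooth profiles $p^k$, each agreeing with the prescribed ones near the endpoints, with the following property. If $w_k$ solves \eqref{ode} for $p^k$, with the same $c$ and the same value as $w$ at one endpoint, then
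\[
w_k\to w\ \text{ uniformly},\qquad \mu_{p^k,w_k}\to\mu_{p,w}\ \text{ weakly}.
\]
If the prescribed profiles are positive, so are the $p^k$.
\end{Lemma}

\begin{proof}
Work in $\Sigma\times(a,b)$ and extend $p$ by $p^0$. Convolve in $t$ with a mollifier and in $y$ with the heat kernel of $\Sigma$. Then interpolate convexly with the prescribed profiles on shrinking neighborhoods of the endpoints. This gives smooth profiles with $p^k_t\dd t\to p_t\dd t$ weakly. The functions $\beta_{p^k}$ are uniformly bounded, and their primitives converge uniformly to that of $\beta_p$. Variation of constants gives $w_k\to w$ uniformly, and the convergence of the measures follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(a) The right sides in \eqref{ric} are continuous in $t$ and uniformly Lipschitz in the unknown, so the solutions exist and are unique. The right sides are positive when the unknown is zero, so $S_\pm(\rho_0)>0$ and $T_\pm(\rho_0)>0$. By construction,
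\[
\cD S_-\le1\le\cD S_+,\qquad \cD T_+\le-1\le\cD T_-,
\]
and $\cD$ is the same for all $\cL_B$. Lemma~\ref{cmp} gives
\[
S_-w\le\mu[I]\le S_+w,\qquad T_-w\le\mu[J]\le T_+w,
\]
with all functions evaluated at $\rho_0$. This proves (a).

(b) Let $(S,T)$ be either $(S_-,T_+)$ or $(S_+,T_-)$. Put $F=\cD S-1$ on $U^{-1}(I)$ and $F=\cD T+1$ on $U^{-1}(J)$. By \eqref{ric}, $F$ has a zero on each level. Choose a Borel selection $x_t\in U^{-1}(t)$ of such zeros, and let $p_t$ be the Dirac mass at $x_t$.

For small $\delta$, the set $\{U>\rho_m-\delta\}$ is a single cylinder. By Theorem~\ref{id}, $w^0(t)=\int_{\{U<t\}}\Lambda\dd\mu_0$ there, so $\mu_0$ has $c=0$. Let $w$ solve \eqref{ode} on $[\rho_m,\rho]$ for the profile $p$, with $c=0$ and $w(\rho_m)=w^0(\rho_m)$. Then $w>0$.

Apply Lemma~\ref{smooth} with $p^0$ prescribed at both ends and $w_k(\rho_m)=w^0(\rho_m)$. The resulting densities $u_k>0$ equal $u_0$ near the level $\rho_m$, and a constant multiple of $u_0$ near the level $\rho$. Extend them to $\cU$ by $u_0$ and by that multiple. By Lemma~\ref{adm}, $\mu_k=u_k\dd x$ is a stationary measure of some $\cL_{B_k}$, where $B_k$ is tangential with compact support in $\mathcal S$. It is finite if $\mu_0$ is, and can then be normalized.

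The function associated with $\mu_k$ in Theorem~\ref{id} is $w_k$. So \eqref{product} gives
\[
\int_{U^{-1}(I)}F\dd\mu_k=S(\rho_0)w_k(\rho_0)-\mu_k[I],\qquad
\int_{U^{-1}(J)}F\dd\mu_k=\mu_k[J]-T(\rho_0)w_k(\rho_0).
\]
The limit $\mu_{p,w}$ is carried by $\{F=0\}$ and gives no mass to any level set. Hence both integrals tend to zero. Since $w_k(\rho_0)\to w(\rho_0)>0$, we conclude that $\mu_k[J]/\mu_k[I]\to T(\rho_0)/S(\rho_0)$.

(c) For any smooth function $\psi$, choose a smooth drift such that
\[
V=\bigl(\psi(U)-a^{ij}\partial^2_{ij}U\bigr)\frac{\nabla U}{|\nabla U|^2}\qquad\text{on }\{U\ge\rho_m\}.
\]
Then $\Lambda=\psi(U)$ there. If $\psi=-\gamma$ on $[\rho_m,\rho]$, solving \eqref{ric} gives $S_-(\rho_0)=E_\gamma(\tau_H(I))$ and $T_+(\rho_0)=E_{-\gamma}(\tau_h(J))$. If $\psi=\gamma$ on $[\rho_m,\rho]$, it gives $S_+(\rho_0)=E_{-\gamma}(\tau_h(I))$ and $T_-(\rho_0)=E_\gamma(\tau_H(J))$.

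For $\rho<\rho_M$ we may also take $\psi=-1$ near $\rho_M$. Then $\mu_0$ is finite by Theorem~\ref{A}, and (b) applies. For $\rho=\rho_M$ in Theorem~\ref{A}, take $\psi\equiv-\gamma$. Then $\mu_0$ is finite by \eqref{upper}. Apply (b) to $[\rho_0,\rho')\subset J$ and let $\rho'\uparrow\rho_M$.
\end{proof}

\section{Proof of Theorem D}\label{s5}

For a slab $W$ and $\phi$ as in \eqref{bal}, the function $f=\mathbf 1_W\phi(U)$ belongs to $C_0^\infty(\cU)$, and $\cL_Bf=\cL f$ for tangential $B$. So stationary measures of $\cL_B$ are balanced, and so are their vague limits. It remains to prove the converse. We begin with the structure of balanced measures.

\begin{Lemma}\label{struct}
Let $\nu$ be balanced and let $W$ be a slab. Then $U_*(\Gamma\nu|_W)=w\dd t$, where $w$ is locally of bounded variation and
\[
\mathrm dw=U_*(\Lambda\nu|_W)+c\dd t
\]
for a constant $c$. If $W$ is a cylinder, then $\nu|_W=\mu_{p,w}$ for some profile $p$, and \eqref{ode} holds.
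\end{Lemma}

\begin{proof}
Condition \eqref{bal} says that $(U_*(\Gamma\nu|_W))''=(U_*(\Lambda\nu|_W))'$ in distributions. This gives the first assertion. On a cylinder $\Gamma>0$. Disintegrating $\Gamma\nu|_W=\int p_t\,w(t)\dd t$ then gives $\nu|_W=\mu_{p,w}$ and $U_*(\Lambda\nu|_W)=\beta_pw\dd t$.
\end{proof}

Let $\mu$ be balanced. Fix $\eta>0$ and put $\nu=\mu+\eta\mu_0$. This measure is balanced, and on every cylinder its function $w$ satisfies $w\ge\eta w^0>0$.

Choose regular values $t_0<\min U<t_1<t_2<\cdots$ tending to $\rho_M$, with at most one critical value between consecutive ones. A \emph{block} is a slab $W$ over one of the intervals $(t_j,t_{j+1})$. It contains at most one critical point. Its boundary consists of finitely many components of regular level sets, and each of these has a two-sided collar that is a cylinder. Let $\Tr\nu$ be the finite vector that lists the pair $(w(t),c)$ for each boundary component, where $t$ is the level of that component.

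Let $X(W)$ be the linear space of admissible functions on $W$ which, near each boundary component, have the form $w(U)v^0/\Gamma$, with $w$ a solution of \eqref{ode} for $p^0$ and some $c$. These functions are bounded. The pairs $(w(t),c)$ define a linear map $\Tr$ on $X(W)$.

\begin{Lemma}\label{block}
For every block $W$ there are nonnegative $u_k\in X(W)$ such that $u_k\dd x\to\nu|_W$ weakly on $\bar W$ and $\Tr u_k\to\Tr\nu$.
\end{Lemma}

\begin{proof}
If $W$ has no critical point, apply Lemmas~\ref{struct} and~\ref{smooth} with $p^0$ prescribed at both ends. Since $w>0$, we have $w_k>0$ for large $k$.

Suppose now that $W$ contains a critical point $z$. Shift the values of $U$ so that $U(z)=0$ and $W$ lies over $(a,b)$ with $a<0<b$. The components of $W\cap\{U>0\}$ and of $W\cap\{U<0\}$ are finitely many cylinders, which we call \emph{upper} and \emph{lower edges}. The closure of each edge contains $z$. Otherwise the gradient flow would continue that edge across the zero level to a cylinder over $(a,b)$, which would be all of $W$.

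On an edge $e$, Lemma~\ref{struct} provides a profile $p_e$, a function $w_e$ and a constant $c_e$. Since $\int|\beta_{p_e}|w_e\dd t\le\int_W|\Lambda|\dd\nu<\infty$, the one-sided limit $w_e(0)$ exists. Let $P_+$ and $P_-$ be the sums of $w_e(0)$ over the upper and the lower edges.

Now apply Lemma~\ref{struct} to $W$ itself. It shows that $\Gamma\nu$ gives no mass to the zero level. So the restriction of $\nu$ to that level in $W$ is an atom at $z$, of some mass $\alpha\ge0$. The lemma also gives
\begin{equation}\label{vertex}
\sum_{e\text{ upper}}c_e=\sum_{e\text{ lower}}c_e,\qquad P_+-P_-=\alpha\Lambda(z).
\end{equation}

It suffices to construct, for small $\delta>0$, measures $\nu^\delta$ on $W$ such that:
\begin{itemize}
\item[(1)] near the zero level, $\nu^\delta$ has a nonnegative admissible density, whose profile on each edge is smooth;
\item[(2)] on each edge, $\nu^\delta=\mu_{p,w}$ for a profile $p$ and a positive solution $w$ of \eqref{ode};
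\item[(3)] $\nu^\delta\to\nu|_W$ weakly and $\Tr\nu^\delta\to\Tr\nu$ as $\delta\to0$.
\end{itemize}
Indeed, for fixed $\delta$ we apply Lemma~\ref{smooth} to the remaining part of each edge. We keep the profile and the value of $w$ at the inner end, and prescribe $p^0$ at the outer end. Patching gives nonnegative elements of $X(W)$, and a diagonal sequence proves the lemma.

\smallskip
\emph{Case 1: $z$ is a local extremum.} Replacing $U$ by $-U$ on $W$ if necessary, we may assume that $z$ is a minimum. There is no lower edge. Since a punctured ball is connected for $n\ge2$, there is just one upper edge $e$. By \eqref{vertex}, $c_e=0$ and $w_e(0)=\alpha\Lambda(z)$, where $\Lambda(z)=a^{ij}\partial^2_{ij}U(z)>0$. Near $z$ we have $\Gamma\le CU$. Hence $\int_0w_e(t)t^{-1}\dd t<\infty$, because $\nu(e)<\infty$. Therefore $w_e(0)=0$ and $\alpha=0$.

Put $W_\delta=W\cap\{U<\delta\}$. Let $\nu^\delta=(w_e(\delta)/w^0(\delta))\mu_0$ on $W_\delta$, and $\nu^\delta=\nu$ on the rest of $W$. The same reasoning applies to $\mu_0$ and shows that it has $c=0$ on $e$ and that
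\[
w^0(\delta)=\int_{W_\delta}\Lambda\dd\mu_0\ge\tfrac12\Lambda(z)\mu_0(W_\delta)
\]
for small $\delta$. So $\nu^\delta(W_\delta)\le2w_e(\delta)/\Lambda(z)\to0$, and (1)--(3) hold.

\smallskip
\emph{Case 2: $z$ is a saddle.} By the Morse lemma, there are coordinates $(\xi,\zeta)$ near $z$ in which $U=|\xi|^2-|\zeta|^2$. Each upper edge $e$ contains a segment $\{(s\xi_e,0)\}$, and each lower edge $e'$ contains a segment $\{(0,s\zeta_{e'})\}$. Here $\xi_e$ and $\zeta_{e'}$ are unit vectors and $s>0$ is small. The point $(s\xi_e,s\zeta_{e'})$ is a regular point of the zero level that borders both edges. Thus \emph{every lower edge is joined to every upper edge by a box} over some interval $(-\delta_0,\delta_0)$.

Integrating over the slices of such a box shows that $w^0$ has a positive limit at $0$ on each edge. So each $w_e$ is bounded below by a positive constant. Consequently $P_\pm>0$, and each $\beta_{p_e}$ is integrable up to $0$.

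Choose $\theta\ge0$ with $P_-E_{\Lambda(z)}(\theta)=\alpha$. This is possible also when $\Lambda(z)<0$, because $P_-+\alpha\Lambda(z)=P_+>0$. It follows that $P_+=P_-\e^{\Lambda(z)\theta}$.

We first carry the measure across the zero level, away from $z$. By \eqref{vertex} there are real numbers $c_{e'e}$ with $\sum_ec_{e'e}=c_{e'}$ and $\sum_{e'}c_{e'e}=c_e$. In the box joining $e'$ to $e$, choose a smooth $v_{e'e}\ge0$ with $\langle v_{e'e}\rangle=1$ and with support as in Lemma~\ref{adm}. Solve
\[
\omega_{e'e}'=\langle v_{e'e}\Lambda/\Gamma\rangle\,\omega_{e'e}+c_{e'e},\qquad
\omega_{e'e}(0)=\frac{w_{e'}(0)w_e(0)}{P_+}>0 .
\]
After decreasing $\delta_0$, all these solutions are positive. By Lemma~\ref{adm}, the function
\[
u_*=\sum_{e',e}\omega_{e'e}(U)\,v_{e'e}/\Gamma
\]
is nonnegative, bounded and admissible in $W\cap\{|U|<\delta_0\}$. On each edge it has a smooth profile $p^*$, the same constant $c$ as $\nu$, and a function $w^*>0$. Summing the initial values gives
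\[
w^*_{e'}(0)=w_{e'}(0)\quad(e'\text{ lower}),\qquad
w^*_e(0)=\e^{-\Lambda(z)\theta}w_e(0)\quad(e\text{ upper}).
\]

Next we reproduce the atom at $z$. On an upper edge $e$, the points $x_t=(\sqrt t\,\xi_e,0)$ satisfy $U(x_t)=t$ and $\Gamma(x_t)\le Ct$, and $x_t\to z$ as $t\to0$. Since $\int_0\mathrm dt/\Gamma(x_t)=\infty$, there is $\delta_e\in(0,\delta]$ with
\[
\int_{\delta_e}^\delta\frac{\mathrm dt}{\Gamma(x_t)}=\theta .
\]
On $e$, use the profile $p^*$ for $t<\delta_e$, the Dirac mass at $x_t$ for $\delta_e<t<\delta$, and $p_e$ for $t>\delta$. On a lower edge $e'$, use $p^*$ for $t>-\delta$ and $p_{e'}$ for $t<-\delta$. On each edge, let $w^\delta$ be the solution of \eqref{ode}, with the constant of that edge, which equals $w^*$ near $0$. This defines a measure $\nu^\delta$ satisfying (1).

On $(\delta_e,\delta)$, introduce the variable $s=\int_{\delta_e}^t\mathrm dr/\Gamma(x_r)\in[0,\theta]$. Equation \eqref{ode} becomes
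\[
\frac{\mathrm dw_e^\delta}{\mathrm ds}=\Lambda(x_t)w_e^\delta+c_e\Gamma(x_t).
\]
Hence $w_e^\delta=w_e^*(0)\e^{\Lambda(z)s}+o(1)$ uniformly in $s$ as $\delta\to0$. In particular, $w^\delta_e(\delta)\to w_e(0)$. The total mass that $\nu^\delta$ places on these arcs is
\[
\sum_{e\text{ upper}}\int_0^\theta w_e^\delta\dd s\longrightarrow P_-E_{\Lambda(z)}(\theta)=\alpha ,
\]
and the arcs shrink to $z$. The rest of the mass of $\nu^\delta$ in $\{|U|<\delta\}$ tends to zero, since $u_*$ is bounded. On the lower edges, $w^\delta_{e'}(-\delta)\to w_{e'}(0)$.

For $|t|\ge\delta$, on any edge $e$, the difference $w_e^\delta-w_e$ solves the homogeneous equation with the integrable coefficient $\beta_{p_e}$. Its initial value tends to zero. So $w^\delta_e/w_e\to1$ uniformly there. This proves (2) and (3).
\end{proof}

The boundary values in Lemma~\ref{block} match only in the limit. A finite-dimensional correction makes them match exactly.

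\begin{proof}[Proof of Theorem~\ref{D}]
Fix a block $W$ and take $u_k$ from Lemma~\ref{block}. The space $\Tr X(W)$ is finite-dimensional, hence closed, so it contains $\Tr\nu$. Let $R\colon\Tr X(W)\to X(W)$ be a linear right inverse of $\Tr$, and put
\[
\tilde u_k=u_k+R(\Tr\nu-\Tr u_k).
\]
Then $\Tr\tilde u_k=\Tr\nu$. The range of $R$ is a finite-dimensional space of bounded functions, so $\tilde u_k-u_k\to0$ uniformly.

Enumerate the blocks as $W_1,W_2,\dots$. On $W_i$, choose $\tilde u=\tilde u_k$ with $k$ so large that $\tilde u\ge-\eta u_0/2$ and
\[
\Bigl|\int_{W_i}f\tilde u\dd x-\int_{W_i}f\dd\nu\Bigr|\le2^{-i}\eta
\]
for all $1$-Lipschitz functions $f$ with $|f|\le1$. Near a common boundary component of two blocks, both pieces have the form $w(U)v^0/\Gamma$, with the same $c$ and the same value of $w$ on that component. They therefore come from a single solution of \eqref{ode}. So $\tilde u$ is smooth and admissible in a collar of the component. By patching, it is admissible in $\cU$.

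The function $u^\eta=\tilde u+\eta u_0$ is positive and admissible. It is thus the density of a stationary measure of some $\cL_B$. By Lemma~\ref{struct}, $\nu$ gives no mass to the boundaries of the blocks. Hence, for compactly supported $f$ as above,
\[
\Bigl|\int fu^\eta\dd x-\int f\dd\mu\Bigr|\le\eta+2\eta\int|f|\dd\mu_0 .
\]
Letting $\eta\to0$ proves vague convergence. If $\mu$ and $\mu_0$ are finite, then $u^\eta$ is integrable and the same bound holds without the support condition. Normalizing $u^\eta$ gives the last assertion.
\end{proof}

\begin{Remark}\label{rem}
The following examples show that the hypotheses on $n$ and $U$ in Theorem~\ref{D} cannot be omitted.

1. Let $n=1$, $\cL=\partial^2-x\partial$ and $U=x^2$. The only tangential field is zero. The measure $\mathbf 1_{\{x>0\}}\e^{-x^2/2}\dd x$ is balanced but not stationary, so it is not a limit of stationary measures.

2. Let $\cL=\Delta$ and $U=1+(|x|^2-1)^3$ in $\R^n$. A Dirac mass on the unit sphere is balanced, since $\Gamma=\Lambda=0$ there. Every tangential field satisfies $B\cdot x=0$. So every limit of stationary measures annihilates $\Delta f$ for all radial $f\in C_0^\infty(\R^n)$, which the Dirac mass does not.

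3. Take a Morse function on $\R^2$ with a level set $\{U=t\}$ formed by the boundaries of three Lipschitz discs $G_1,G_2,G_3$. Here $G_1$ lies outside $G_2$, $G_3\subset G_2$, and $\partial G_2$ meets each of $\partial G_1$ and $\partial G_3$ in one saddle. We take $U<t$ in $G_1$ and in $G_2\setminus\bar G_3$, and $U>t$ in $G_3$. If $u\dd x$ is a stationary measure of $\cL_B$ and $f$ is smooth and constant on $\partial G_i$, the divergence theorem gives
\[
\int_{G_i}u\,\cL_Bf\dd x=\int_{\partial G_i}u\,A\nabla f\cdot\mathbf n\dd s,
\]
where $\mathbf n$ is the outer normal. This is the identity of \cite{HJLY}. With $f=U$ it shows that $\int_{G_2}\Lambda u\dd x>0$ and that $\int_{G_1}\Lambda\dd\mu_0>0>\int_{G_3}\Lambda\dd\mu_0$.

Choose $\kappa>0$ so that $\mu=\kappa\mu_0|_{G_1}+\mu_0|_{G_3}$ satisfies $\int\Lambda\dd\mu=0$. If $f=\mathbf 1_W\phi(U)$, then $\nabla f=\lambda\nabla U$ on the connected set $\{U=t\}$, for a constant $\lambda$. So $\int\cL f\dd\mu=\lambda\int\Lambda\dd\mu=0$, and $\mu$ is balanced. However, $\mu(\partial G_2)=0$ and $\int_{G_2}\Lambda\dd\mu<0$. Hence $\mu$ is not a vague limit of stationary measures of the operators $\cL_B$.
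\end{Remark}

\end{document}
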